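\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Lie}{\mathcal{L}}
\begin{document}

\title{AN EXACT MINIMAL CLOSED SET OF OBSERVABLES\\ FOR INHOMOGENEOUS COSMOLOGIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear scalar perturbations of Friedmann-Robertson-Walker (FRW) cosmology are known to obey a closed system for the electric Weyl tensor $E$ and the shear $\sigma$. We show that this closure holds in the full nonlinear theory. For any irrotational barotropic fluid, read $E$ and $\sigma$ in the radial frame of one comoving observer. Together with the density and expansion on the observer's world line, they determine the space-time in that frame and obey a closed system of first order in time. No symmetry, smallness or harmonic expansion is needed, and gravitational waves are included. For rotating fluids, adding the vorticity gives a complete set. In the irrotational case we also remove all constraints. The components of $\sigma$ and of $S_{ab}=E_{ab}-\frac13\Theta\sigma_{ab}+\sigma_{c\langle a}\sigma_{b\rangle c}$ tangent to the spheres around the observer are six free functions which vanish in FRW geometry. Their closed system is locally equivalent to Einstein's equations, and the number six cannot be lowered.
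\end{abstract}

\section{INTRODUCTION}

\subsection{INTRODUCTORY REMARKS}

A tensor that vanishes in the background has a gauge-invariant linear perturbation \cite{SW}. The covariant perturbation theory of Hawking \cite{Haw} and of Ellis and Bruni \cite{EB} is built from such tensors. Novello, Salim, Motta da Silva, Jor\'as and Klippert \cite{N1} asked how few of them are needed. For each scalar harmonic they found a closed planar system for the amplitudes of $E$ and $\sigma$, from which the other observables follow. The analysis was later extended, mode by mode, to vorticity and gravitational waves \cite{N2,N3}. Complete sets of local linear observables, free of any mode expansion, were obtained for inflationary backgrounds in \cite{FHH,FHK}.

All these results are of first order. Beyond it there are three main approaches.
\begin{itemize}
\item The quasi-Maxwellian equations are exact \cite{EvE}. Besides $E$ and $\sigma$, however, they contain the density, the expansion, the acceleration, the magnetic Weyl tensor and the derivative operator of the unknown metric. They reduce to ordinary differential equations for silent dust, under the very restrictive condition that the magnetic part vanishes \cite{silent}.
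\item Gauge-invariant quantities can be built order by order \cite{Cla,BFHPR}. It was remarked in \cite{FHK} that a proof of completeness was lacking for the relational observables of \cite{BFHPR}.
\item Exact observables can be defined by geodesic distance from an observer. This was done by Duch, Kami\'nski, Lewandowski and \'Swie\.zewski \cite{DKLS} and by Bodendorfer, Lewandowski and \'Swie\.zewski \cite{BLS}, whose work is the closest to ours. With non-rotating dust as a clock they reach six reduced functions, the angular components of the metric and of its momentum. These are not curvature variables and do not vanish in FRW geometry.
\end{itemize}

Is the closure of the pair $(E,\sigma)$ then an accident of linearization? We shall prove that it is not. The role of the background passes to two numbers carried by one observer, and the remaining fields are recovered by integration along the rays that leave this observer.

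Several of our tools are borrowed. The chart is that of \cite{DKLS}, adapted to a fluid which may accelerate and rotate. The recovery of a metric from its curvature in a radially parallel frame is due to Cartan \cite{Car}; see \cite{Bas} for a recent treatment. R\'acz \cite{Racz} showed that the momentum constraint is a symmetric hyperbolic system in a radial variable, and Csuk\'as \cite{Csu} has integrated a parabolic-hyperbolic form of the constraints numerically from a regular centre. Free data induced by a tensor smooth at a vertex are familiar on light cones \cite{CJ}. We pass from formal to smooth solutions by a Fuchsian method in the spirit of \cite{Ren}. What is new, to our knowledge, is the exact closure of $(E,\sigma)$ and the existence of six unconstrained exact observables made from this pair.

\subsection{SYNOPSIS}

Section 2 defines the observables. Section 3 proves that $E$, $\sigma$ and the vorticity, with two central values, are complete for every barotropic flow (Theorem 1). Section 4 gives the exact closed system for irrotational flows (Theorem 2), adds viscosity and recovers the system of \cite{N1}. Section 5 extracts the six free functions (Theorem 3), proves that their dynamics is equivalent to Einstein's equations (Theorem 4) and shows that the set is minimal. Section 6 states the limits of these results. The Appendices contain the quasi-Maxwellian equations and an existence lemma.

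\section{DEFINITIONS AND NOTATIONS}

We use the conventions of \cite{EvE}: the signature is $(-+++)$ and $8\pi G=1$. All fields are smooth. The field equations are
\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=(\rho+p)u_\mu u_\nu+p\,g_{\mu\nu},\qquad p=p(\rho),
\label{EE}
\end{equation}
where $\rho$ ranges over an open interval $I$ on which $\rho+p>0$. A cosmological constant is absorbed in $\rho$ and $p$.

Indices $a,b,\dots,f$ refer to an oriented orthonormal triad $e_a$ orthogonal to $u$ and are summed when repeated. The projected derivatives along $e_a$ and $u$ are written $D_a$ and a dot. Angular brackets denote the symmetric trace-free part. The acceleration is $A_a$, the parts of the Weyl tensor are $E_{ab}$ and $H_{ab}$, and
\[
K_{ab}\equiv D_au_b=\tfrac13\Theta\delta_{ab}+\sigma_{ab}+\epsilon_{abc}\omega_c .
\]
We set
\begin{gather*}
|\sigma|^2=\sigma_{ab}\sigma_{ab},\qquad (\dv\sigma)_a=D_b\sigma_{ab},\\
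(\curl\sigma)_{ab}=\epsilon_{cd\langle a}D_c\sigma_{b\rangle d},\qquad [\sigma,H]_a=\epsilon_{abc}\sigma_{bd}H_{dc}.
\end{gather*}
It is convenient to rescale the vorticity:
\[
f(\rho)=\exp\int\frac{dp}{\rho+p},\qquad \varpi=f^{-2}\omega .
\]
Euler's equation reads $A=-D\ln f$, so that $D_a\omega_b+2A_a\omega_b=f^2D_a\varpi_b$.

An \emph{observer} is an event together with a triad at it. Let $t$ be proper time on the flow line through that event, and Fermi-propagate the triad along this line. Given $(t,x)$ with $x\in\mathbb R^3$, leave the line at time $t$ along the curve whose tangent is $x^ae_a$, the triad being parallel along the curve for the projected derivative. The point reached at parameter $1$ gets the coordinates $(t,x)$ and the transported triad. We call this the \emph{radial chart}. It is regular near $x=0$, and we use it on any domain, star-shaped in $x$, on which it stays regular.

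The components of a tensor in this chart and triad are unchanged by any diffeomorphism acting on the solution and the observer together. They are therefore exactly gauge-invariant. The only freedom left is the choice of the observer. The \emph{central values} are
\[
\rho_0(t)=\rho(t,0),\qquad \Theta_0(t)=\Theta(t,0).
\]

Let $(\theta^0,\theta^a)$ be the coframe dual to $(u,e_a)$, let $\Gamma_{ab}=-\Gamma_{ba}$ be the connection forms of the triad, and let $X=x^i\partial_i$. By construction
\begin{equation}
\theta^0(X)=0,\qquad \theta^a(X)=x^a,\qquad \Gamma_{ab}(X)=0,
\label{gauge}
\end{equation}
and at $x=0$ we have $\theta^0=dt$, $\theta^a=dx^a$ and $\Gamma_{ab}=0$.

\begin{lemma}
Let $\nu$ be a constant diagonal matrix with non-negative entries and let $F_a$ be smooth. On a star-shaped domain the problem
\[
(X+\nu)(U-U_0)=x^aF_a(x,U),\qquad U(0)=U_0,
\]
has at most one smooth solution, and it satisfies
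\begin{equation}
U(x)=U_0+\int_0^1s^\nu x^aF_a\bigl(sx,U(sx)\bigr)\,ds .
\label{volt}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} The equation gives $\frac{d}{ds}\bigl[s^\nu(U(sx)-U_0)\bigr]=s^\nu x^aF_a$, whence (\ref{volt}). This is a Volterra equation on each ray, with bounded kernel and locally Lipschitz nonlinearity. Gronwall's inequality gives uniqueness. $\square$

\section{FUNDAMENTAL OBSERVABLES OF AN ARBITRARY FLOW}

Consider the set
\[
\mathcal M=(E_{ab},\sigma_{ab},\varpi_a),
\]
whose members vanish in every FRW universe. We show that the geometry, the kinematics and the matter can all be recovered from it.

\subsection{GEOMETRIC VARIABLES}

Put $\kappa_a=A_a\theta^0+K_{ba}\theta^b$. Cartan's structure equations are
\begin{gather*}
d\theta^0=-\kappa_a\wedge\theta^a,\qquad
d\theta^a=-\Gamma_{ab}\wedge\theta^b-\kappa_a\wedge\theta^0,\\
d\Gamma_{ab}+\Gamma_{ac}\wedge\Gamma_{cb}=\mathcal R_{ab}-\kappa_a\wedge\kappa_b .
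\end{gather*}
By (\ref{EE}) the curvature forms that appear here are
\begin{equation}
\mathcal R_{ab}=\tfrac13\rho\,\theta^a\wedge\theta^b
-\tfrac12\epsilon_{abe}\epsilon_{cdf}E_{ef}\,\theta^c\wedge\theta^d
+\epsilon_{abe}H_{ec}\,\theta^c\wedge\theta^0 .
\label{curv}
\end{equation}
Contracting with $X$, and using $\Lie_X=\iota_Xd+d\iota_X$ and (\ref{gauge}), we obtain
\begin{equation}
\begin{aligned}
\Lie_X\theta^0&=(A_ax^a)\,\theta^0+2\epsilon_{abc}\theta^ax^b\omega_c,\\
\Lie_X\theta^a&=dx^a+\Gamma_{ab}x^b-x^bK_{ba}\theta^0,\\
\Lie_X\Gamma_{ab}&=\iota_X(\mathcal R_{ab}-\kappa_a\wedge\kappa_b).
\end{aligned}
\label{cartan}
\end{equation}
The last contraction is evaluated by means of (\ref{gauge}).

\subsection{KINEMATICAL AND MATTER VARIABLES}

The constraints (\ref{A6})--(\ref{A9}) can be arranged in triangular form:
\begin{equation}
\begin{aligned}
H_{ab}&=(\curl\sigma)_{ab}-f^2D_{\langle a}\varpi_{b\rangle},\\
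D\Theta&=\tfrac32\bigl(\dv\sigma+f^2\curl\varpi\bigr),\\
D\rho&=3\bigl(\dv E-[\sigma,H]-3f^2H\varpi\bigr),\\
A&=-p'(\rho)\,D\rho/(\rho+p).
\end{aligned}
\label{tri}
\end{equation}
The rescaling of the vorticity has removed $A$ from the first line. Since $X=x^ae_a$, we also have
\begin{equation}
X\rho=x^aD_a\rho,\qquad X\Theta=x^aD_a\Theta,
\label{rad}
\end{equation}
with right hand sides taken from (\ref{tri}).

\subsection{COMPLETENESS}

\begin{theorem}
For any solution of (\ref{EE}), the values of $\rho_0$, $\Theta_0$, $\mathcal M$ and $\partial_t\mathcal M$ at time $t$ determine $g$, $u$, $\rho$, $\Theta$, $A$, $H$ and the connection at time $t$ throughout the radial chart. These are obtained by solving ordinary differential equations along the rays. In particular, two solutions with the same equation of state and the same $(\rho_0,\Theta_0,\mathcal M)$ coincide on the common domain of their charts.
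\end{theorem}

\noindent\emph{Proof.} Let $U$ consist of $\rho$, $\Theta$ and the coordinate components of $\theta^0$, $\theta^a$ and $\Gamma_{ab}$. The vectors $e_a$ follow by inverting the coframe. Hence $D_a\mathcal M$ is a smooth function of $U$, of $\mathcal M$ and of the first partial derivatives of $\mathcal M$. Reading (\ref{tri}) from top to bottom, the same holds for $H$, $D\Theta$, $D\rho$ and $A$, and then for $\kappa_a$ and $\mathcal R_{ab}$. No derivative of $U$ occurs in these expressions.

The operator $\Lie_X$ acts as $X+1$ on $dx^i$-components and as $X$ on $dt$-components, and $\Lie_Xdx^a=dx^a$. Every other term on the right of (\ref{cartan}) and (\ref{rad}) has an explicit factor $x$. The value of $U$ at $x=0$ is fixed by $\rho_0$ and $\Theta_0$. Lemma 1 applies. $\square$

\medskip
It follows that the propagation equations (\ref{A3})--(\ref{A5}), with (\ref{A1}) and (\ref{A2}) taken at $x=0$, contain no unknown other than $(\rho_0,\Theta_0,\mathcal M)$. In a rotating flow this closed system is implicit and involves second time derivatives, because $e_a$ has a component along $\partial_t$. The data of Theorem 1 at one instant still fix the Cauchy data of the slice $t=\text{const}$, which is spacelike near the observer. Indeed, its metric, its second fundamental form and the fluid velocity are all given by the forms $\theta^0$, $\theta^a$, $\Gamma_{ab}$ and $\kappa_a$ on it.

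\section{DYNAMICS}

From now on the flow is irrotational. The slices $t=\text{const}$ are then orthogonal to $u$, and the $x^i$ are normal coordinates on them. On a complete slice they cover everything inside the cut locus, that is, all but a set of measure zero. We write
\[
\theta^0=N\,dt,\qquad \theta^a=\theta^a_i\,dx^i+\beta^a dt,\qquad
\Gamma_{ab}=\Gamma_{abi}\,dx^i+\Omega_{ab}\,dt .
\]
The first of eqs.~(\ref{cartan}) integrates to $N=f(\rho_0)/f(\rho)$, so that $A=D\ln N$.

\subsection{THE EXACT EQUATIONS FOR THE SHEAR AND FOR $E_{ab}$}

For a spatial tensor $T_{ab}$ put $\mathcal DT=\beta^cD_cT-\Omega T+T\Omega$, and define
\begin{equation}
\begin{aligned}
F_\sigma&=\mathcal D\sigma+D_{\langle a}D_{b\rangle}N
-N\bigl(E+\tfrac23\Theta\sigma+\sigma_{c\langle a}\sigma_{b\rangle c}\bigr),\\
F_E&=\mathcal DE+N^{-1}\curl(N^2\curl\sigma)
-N\bigl(\Theta E+\tfrac12(\rho+p)\sigma-3\sigma_{c\langle a}E_{b\rangle c}\bigr),\\
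F_\Theta&=\beta^cD_c\Theta+D_aD_aN
-N\bigl(\tfrac13\Theta^2+|\sigma|^2+\tfrac12(\rho+3p)\bigr).
\end{aligned}
\label{F}
\end{equation}

\begin{theorem}
For every irrotational solution of (\ref{EE}), the values of $(\rho_0,\Theta_0,E,\sigma)$ at time $t$ determine $g$, $u$, $\rho$, the connection and the quantities (\ref{F}) at time $t$. These variables satisfy the closed system
\begin{equation}
\begin{aligned}
\partial_t\sigma&=F_\sigma, &\qquad \dot\rho_0&=-\Theta_0\bigl(\rho_0+p(\rho_0)\bigr),\\
\partial_tE&=F_E, &\qquad \dot\Theta_0&=F_\Theta|_{x=0}.
\end{aligned}
\label{closed}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} The $e_a$ are now tangent to the slice. Therefore $\partial_t\mathcal M$ drops out of the proof of Theorem 1, and $U$ is fixed by $(\rho_0,\Theta_0,E,\sigma)$ at that instant. So are its spatial derivatives, and hence (\ref{F}).

Since $\partial_t=Nu+\beta^ae_a$, triad components satisfy $\partial_tT=N\dot T+\mathcal DT$. Insert (\ref{A3}) and (\ref{A4}), using $H=\curl\sigma$ and
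\begin{gather*}
D_{\langle a}A_{b\rangle}+A_{\langle a}A_{b\rangle}=N^{-1}D_{\langle a}D_{b\rangle}N,\\
\curl H+2\epsilon_{cd\langle a}A_cH_{b\rangle d}=N^{-2}\curl(N^2H).
\end{gather*}
This gives the equations for $\sigma$ and $E$. In the same way (\ref{A2}) gives $\partial_t\Theta=F_\Theta$. At $x=0$ we have $N=1$ and $\beta=0$, and (\ref{A1}) completes the system. $\square$

\medskip
The system is non-local only in a mild way. By (\ref{volt}), its right hand side at $x$ depends on the central values and on $E$, $\sigma$ and their derivatives along the segment from $0$ to $x$.

\subsection{VISCOSITY AND SCALAR FIELDS}

Ref.~\cite{N1} allows an anisotropic pressure proportional to the shear. In our conventions it is $\pi=-\xi\sigma$, with $\xi$ constant. The resulting changes in the equations are listed in Appendix A. The gradient $D\rho$ is still explicit, and $A$ follows from
\[
\bigl[(\rho+p)\delta_{ab}-\xi\sigma_{ab}\bigr]A_b=-p'D_a\rho+\xi(\dv\sigma)_a .
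\]
The lapse is now taken from (\ref{cartan}), and the term $\dot\pi$ in the equation for $E$ is eliminated by the shear equation. The proof above is otherwise unchanged. Thus $(\rho_0,\Theta_0,E,\sigma)$ is a closed set for every irrotational viscous solution, as long as the matrix in brackets is invertible.

A scalar field $\varphi$ with timelike gradient and potential $V$ is an irrotational fluid with $p=\rho-2V(\varphi)$. On each slice $\varphi$ equals its central value $\varphi_0(t)$, so $Dp=D\rho$. Theorem 2 holds with $\varphi_0$ as a third central value and $\dot\varphi_0=\pm\sqrt{\rho_0+p_0}$.

\subsection{COMPARISON WITH THE LINEAR THEORY}

In an FRW universe $E=\sigma=0$, and (\ref{closed}) reduces to the Friedmann equations for $\rho_0$ and $\Theta_0$. To first order around such a solution, all the coefficients of $E$ and $\sigma$ take their background values. The integrals along rays then disappear, and $\partial_t-\mathcal D$ becomes the dot. Keeping the viscosity, we find
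\begin{align*}
\dot\sigma+\tfrac23\Theta\sigma&=-E-\tfrac12\xi\sigma+D_{\langle a}A_{b\rangle},\\
\dot E+\tfrac23\Theta E&=-\bigl(\tfrac13\Theta+\tfrac12\xi\bigr)E
-\bigl(\tfrac12(\rho+p)+\tfrac14\xi^2+\tfrac16\xi\Theta\bigr)\sigma\\
&\qquad+\tfrac12\xi D_{\langle a}A_{b\rangle}+\curl\curl\sigma,\\
(\rho+p)A&=-3p'\dv\bigl(E-\tfrac12\xi\sigma\bigr)+\xi\dv\sigma .
\end{align*}
The left hand sides of the first two equations are the time derivatives of the comoving components. For a scalar harmonic $\curl\sigma=0$, and these equations become the planar system of \cite{N1} with its formula for the acceleration. The double curl carries the gravitational waves.

\section{THE MINIMAL SET}

We return to the perfect fluid. The ten components of $E$ and $\sigma$ are not independent, since the expressions for $D\rho$ and $D\Theta$ in (\ref{tri}) must be gradients. In linear theory such constraints are solved by the harmonic expansion. We now solve them exactly.

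\subsection{THE FREE DATA}

Let $h=\theta^a_i\theta^a_j\,dx^idx^j$ be the metric of a slice and $G_{ab}$ its Einstein tensor. By the Gauss equation the trace-free part of $G$ is
\begin{equation}
S_{ab}=E_{ab}-\tfrac13\Theta\sigma_{ab}+\sigma_{c\langle a}\sigma_{b\rangle c}.
\label{S}
\end{equation}
To first order $(S,\sigma)$ is an invertible linear combination of $(E,\sigma)$. With $P_{ab}=\sigma_{ab}-\frac23\Theta\delta_{ab}$, Einstein's constraints are
\begin{equation}
D_bP_{ab}=0,\qquad {}^{(3)}R=2\rho-\tfrac23\Theta^2+|\sigma|^2 .
\label{con}
\end{equation}

Put $r=|x|$ and $n=x/r$. The \emph{tangential part} of a symmetric trace-free field $T$ is
\[
T^\top=\Pi T\Pi,\qquad \Pi_{ab}=\delta_{ab}-n_an_b\qquad(x\neq0).
\]
It is a symmetric tensor on the spheres $r=\text{const}$ and has three components.

\begin{lemma}
A smooth symmetric trace-free field has $T^\top=0$ if and only if $T_{ab}=x_aw_b+w_ax_b$, with $w$ smooth and $x\cdot w=0$. In that case $w(0)=0$ and $T(0)=0$.
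\end{lemma}

\noindent\emph{Proof.} If $T^\top=0$, the vanishing trace forces $T_{ab}n_an_b=0$. Hence $T$ has the stated form for $x\ne0$. The smooth function $T_{11}=2x_1w_1$ vanishes on the plane $x_1=0$, so $w_1=T_{11}/2x_1$ extends smoothly. The same holds for $w_2$ and $w_3$. The remaining assertions are immediate. $\square$

\begin{theorem}
Let $\rho_0\in I$ and $\Theta_0\in\mathbb R$, and let $\bar S$ and $\bar\sigma$ be arbitrary smooth symmetric trace-free fields near $x=0$. On some ball around $0$ there is a smooth solution $(h,K,\rho)$ of (\ref{con}), in the radial chart and triad, which has these central values and satisfies
\[
S^\top=\bar S^\top,\qquad \sigma^\top=\bar\sigma^\top .
\]
Two such solutions coincide on any ball centred at $0$ on which both are defined. The solution depends smoothly on any parameter on which the data depend smoothly.
\end{theorem}

\subsection{THE RECONSTRUCTION}

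The proof has five steps. It rests on the fact that $G$ and $P$ are both symmetric and divergence-free.

\medskip\noindent\emph{Step 1: the equations.} Write $\theta^a_i=\delta_{ai}+\phi_{ai}$. By Lemma 2, the condition $S^\top=\bar S^\top$ means
\begin{equation}
G_{ab}=\bar S_{ab}+x_aw_b+w_ax_b+\tau\delta_{ab},\qquad \tau=-\tfrac16{}^{(3)}R .
\label{G}
\end{equation}
Also $\sigma(0)=\bar\sigma(0)$, so (\ref{con}) fixes
\[
\tau(0)=-\tfrac16\bigl(2\rho_0-\tfrac23\Theta_0^2+|\bar\sigma(0)|^2\bigr).
\]
The curvature of a 3-metric is $-\epsilon_{abe}\epsilon_{cdf}G_{ef}$. The radial structure equations of the slice and its Bianchi identity are therefore
\begin{align}
(X+1)\phi_{ai}&=\Gamma_{abi}x^b,\label{Ia}\\
(X+1)\Gamma_{abi}&=-\epsilon_{abe}\epsilon_{cdf}G_{ef}\,x^c\theta^d_i,\label{Ib}\\
0=D_bG_{ab}&\equiv e_b(G_{ab})+\Gamma_{ac}(e_b)G_{cb}+\Gamma_{bc}(e_b)G_{ac}.\label{Ic}
\end{align}
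The unknowns $(\phi,\Gamma,\tau,w)$ are subject to the linear conditions
\begin{equation}
\phi_{ai}x^i=0,\qquad x^a\phi_{ai}=0,\qquad \Gamma_{abi}x^i=0,\qquad \Gamma_{(ab)i}=0,\qquad x\cdot w=0 .
\label{alg}
\end{equation}
The second is the Gauss lemma, which follows by contracting (\ref{Ia}) with $x^a$. Every solution sought in Theorem 3 satisfies (\ref{Ia})--(\ref{alg}). Moreover, when (\ref{alg}) holds, the right hand sides of (\ref{Ia}) and (\ref{Ib}) obey the same conditions as $\phi$ and $\Gamma$. We may thus build (\ref{alg}) into the space of unknowns.

\medskip\noindent\emph{Step 2: the Taylor series.} The flat divergence of the unknown part of (\ref{G}) is
\[
L(\tau,w)=\partial\tau+(X+4)w+x\,(\partial\cdot w).
\]
Let $m\geq1$. Take $\tau$ a homogeneous polynomial of degree $m$, and $w$ one of degree $m-1$ with $x\cdot w=0$. The map $w\mapsto x\cdot w$ sends the vector polynomials of degree $m-1$ onto the scalar polynomials of degree $m$. Hence the pairs $(\tau,w)$ form a space of dimension $3\binom{m+1}{2}$. This is also the dimension of the space of all vector polynomials of degree $m-1$, in which $L$ takes its values.

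If $L(\tau,w)=0$, the normal and tangential parts of this equation on the unit sphere are
\[
m\tau+\dv_{S^2}w=0,\qquad (m+3)w+\nabla_{S^2}\tau=0 .
\]
Multiply by $\tau$ and $w$, add and integrate. The result is
\[
m\int_{S^2}\tau^2+(m+3)\int_{S^2}|w|^2=0 .
\]
So $L$ is injective, and therefore bijective, in every degree $m\ge1$.

Now expand the unknowns in homogeneous polynomials. In degree zero $\phi$ and $\Gamma$ vanish and $\tau$ is known. Suppose that $\phi$, $\Gamma$ and $G$ are known below degree $m$. Then (\ref{Ia}) and (\ref{Ib}) give $\phi_m$ and $\Gamma_m$, because $X+1$ acts on them as $m+1$. Since $e_a-\partial_a$ vanishes at the origin, the part of degree $m-1$ of (\ref{Ic}) reads
\[
L(\tau_m,w_{m-1})=\text{known terms}.
\]
There is consequently a unique formal solution satisfying (\ref{alg}).

Sum it by Borel's method, multiplying each homogeneous term by a cut-off that depends only on $r$. This gives smooth fields which satisfy (\ref{alg}) exactly and satisfy (\ref{Ia})--(\ref{Ic}) up to a \emph{flat} error, that is, one vanishing to infinite order at $r=0$.

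\medskip\noindent\emph{Step 3: a smooth solution.} Put $W=rw$. By (\ref{alg}), $U=(\phi,\Gamma,\tau,W)$ is an $r$-dependent section of a fixed Euclidean vector bundle over $S^2$. The first two conditions in (\ref{alg}) give $n_ae_a=\partial_r$ and $e_a(r)=n_a$. Hence
\[
re_a=n_a\,r\partial_r+Y_a,\qquad n_aY_a=0,
\]
where the $Y_a$ are vector fields tangent to $S^2$ that depend smoothly on $n$ and $\phi$. Using $n\cdot W=0$ we compute
\begin{multline*}
re_b\bigl(n_aW_b+W_an_b+\tau\delta_{ab}\bigr)
=n_a\bigl(r\partial_r\tau+Y_bW_b\bigr)+\bigl(r\partial_rW_a+Y_a\tau\bigr)\\
+W_b\,Y_bn_a+W_a\,Y_bn_b .
\end{multline*}
Multiply (\ref{Ic}) by $r$ and separate its normal and tangential parts. The whole system becomes
\begin{equation}
\begin{aligned}
r\partial_r\phi&=F_1, &\qquad r\partial_r\tau+Y_bW_b&=F_3,\\
r\partial_r\Gamma&=F_2, &\qquad r\partial_rW_a+Y_a\tau&=F_4 .
\end{aligned}
\label{hyp}
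\end{equation}
The $F_j$ are smooth functions of $(r,n,U)$, up to and including $r=0$, and contain no derivative of $U$.

For a covector $\zeta$ on $S^2$ put $\eta_a=\zeta(Y_a)$, which is orthogonal to $n$. The angular symbol of (\ref{hyp}) is
\[
(\phi,\Gamma,\tau,W)\mapsto(0,0,\eta\cdot W,\tau\eta),
\]
and it is symmetric. Lemma 3 of Appendix B therefore gives an exact solution that differs from the fields of Step 2 by a flat term. A term that is flat in polar coordinates is smooth in Cartesian coordinates, also after division by $r$. So $\phi$, $\Gamma$, $\tau$ and $w$ are smooth at the origin.

Any two smooth solutions have the same Taylor series by Step 2, and coincide by Lemma 3. To include a parameter, let it range locally over a circle and apply Borel's method and Lemma 3 on $S^2\times S^1$.

\medskip\noindent\emph{Step 4: the solution is a geometry.} We have imposed only the radial part of the structure equations, and must check the rest. In this step all forms are forms on the slice. Put
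\begin{align*}
T^a&=d\theta^a+\Gamma_{ab}\wedge\theta^b,\\
Z_{ab}&=d\Gamma_{ab}+\Gamma_{ac}\wedge\Gamma_{cb}
+\tfrac12\epsilon_{abe}\epsilon_{cdf}G_{ef}\,\theta^c\wedge\theta^d .
\end{align*}
Eqs.~(\ref{Ia}) and (\ref{Ib}) say that $\iota_XT^a=0$ and $\iota_XZ_{ab}=0$. Let $d_\Gamma$ be the exterior covariant derivative. The Bianchi identities of the connection $\Gamma$ give
\begin{align*}
d_\Gamma T^a&=Z_{ab}\wedge\theta^b,\\
d_\Gamma Z_{ab}&=\epsilon_{abe}(D_fG_{ef})\,\theta^1\wedge\theta^2\wedge\theta^3
+\epsilon_{abe}\epsilon_{cdf}G_{ef}\,T^c\wedge\theta^d .
\end{align*}
In the first line we have used the symmetry of $G$. The divergence in the second vanishes by (\ref{Ic}). Contracting with $X$ and using $\Gamma_{ab}(X)=0$, we find
\[
\Lie_XT^a=Z_{ab}x^b,\qquad
\Lie_XZ_{ab}=\epsilon_{abe}\epsilon_{cdf}G_{ef}\,T^cx^d .
\]
On the components of a 2-form $\Lie_X=X+2$. Thus $T$ and $Z$ vanish at the origin, and everywhere by Lemma 1.

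Hence $\Gamma$ is the Levi-Civita connection of $h$, and $G$ is its Einstein tensor. By (\ref{alg}) the $x^i$ are normal coordinates and the triad is parallel along the rays.

\medskip\noindent\emph{Step 5: kinematics and matter.} With $h$ known, write
\[
P_{ab}=\bar\sigma_{ab}+x_a\hat w_b+\hat w_ax_b+\hat\tau\delta_{ab},\qquad
x\cdot\hat w=0,\qquad \hat\tau(0)=-\tfrac23\Theta_0 .
\]
The equation $D_bP_{ab}=0$ is (\ref{Ic}) with given coefficients. Steps 2 and 3 provide a unique smooth solution, and so determine $\sigma$ and $\Theta=-\frac32\hat\tau$.

The second of eqs.~(\ref{con}) now defines $\rho$. Our choice of $\tau(0)$ gives $\rho(0)=\rho_0$, so $\rho\in I$ near the origin. Finally (\ref{S}) gives $E$. This proves Theorem 3. $\square$

\medskip
The ball need not be small when the data are. Take data $(\lambda\bar S,\lambda\bar\sigma)$ on a closed ball on which the FRW chart with the same central values is regular. Smooth dependence on $\lambda$ controls a neighbourhood of the origin. Outside it (\ref{hyp}) is an ordinary symmetric hyperbolic system, to which Cauchy stability applies. For small $\lambda$ the solution therefore exists on the whole ball.

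\subsection{THE UNCONSTRAINED DYNAMICS}

Define the state
\[
z=(\rho_0,\Theta_0,S^\top,\sigma^\top).
\]
Theorem 3 recovers $E$ and $\sigma$ from $z$, and Theorem 2 then gives the quantities (\ref{F}). Since $\Pi$ does not depend on $t$, differentiation of (\ref{S}) yields a closed system for $z$:
\begin{equation}
\begin{aligned}
\partial_t\sigma^\top&=F_\sigma^\top,\\
\partial_tS^\top&=\bigl(F_E-\tfrac13\Theta F_\sigma-\tfrac13F_\Theta\,\sigma
+2\sigma_{c\langle a}(F_\sigma)_{b\rangle c}\bigr)^\top,\\
\dot\rho_0&=-\Theta_0\bigl(\rho_0+p(\rho_0)\bigr),\qquad
\dot\Theta_0=F_\Theta|_{x=0}.
\end{aligned}
\label{red}
\end{equation}
We call $z(t)$ smooth if $S^\top$ and $\sigma^\top$ are the tangential parts of fields smooth in $(t,x)$, and the central values are smooth in $t$.

We assume now that $0<p'\le1$ on $I$, or that $p$ is constant. Smooth initial data satisfying the constraints then have a smooth Einstein-Euler development, unique up to isometry near the slice \cite{CB}. If $u$ is initially normal to the slice, the vorticity vanishes there. By (\ref{A5}) it remains zero.

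\begin{theorem}
Near $(t,x)=(0,0)$, the smooth solutions of (\ref{red}) correspond one to one to the irrotational solutions of (\ref{EE}) with an observer, taken up to isometry. Every initial state $z(0)$ gives rise to exactly one such solution.
\end{theorem}

\noindent\emph{Proof.} An irrotational solution of (\ref{EE}) gives a solution of (\ref{red}) by Theorem 2, and is determined by it by Theorems 2 and 3.

Conversely, let $z(t)$ solve (\ref{red}). Theorem 3 gives $(h,K,\rho)$, smooth in $(t,x)$ and satisfying the constraints at each time. Obtain $N$, $\beta$ and $\Omega$ from the $dt$-components of (\ref{cartan}), which are linear in them. Set
\[
g=-N^2dt^2+\sum_a(\theta^a_idx^i+\beta^adt)^2,
\]
and let $u$ be the unit normal to the slices.

Fix a time $t_1$. Let $\tilde g$ be the development of the data at $t_1$, written in the radial chart of the observer at $x=0$. Its state $\tilde z$ solves (\ref{red}) and equals $z$ at $t_1$. Hence $\partial_t\tilde z=\partial_tz$ at $t_1$.

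Let $\delta$ denote the difference between the time derivatives of the two families at $t_1$. Then $\delta S^\top=\delta\sigma^\top=0$ and $\delta\rho_0=\delta\Theta_0=0$. By Lemma 2, $\delta\sigma(0)=0$ and
\[
\delta G_{ab}=x_a\,\delta w_b+\delta w_a\,x_b+\delta\tau\,\delta_{ab},\qquad
x\cdot\delta w=0,\qquad \delta\tau(0)=0 .
\]
Both families satisfy (\ref{Ia})--(\ref{Ic}) at all times. Therefore $(\delta\phi,\delta\Gamma,\delta\tau,\delta w)$ solves the homogeneous linearization of that system. The recursion of Step 2 shows that it is flat. The linearized system has the symmetric principal part of (\ref{hyp}), so the solution vanishes by Lemma 3. The same argument, applied to Step 5, gives $\delta P=0$.

Thus at $t_1$ the fields $\theta^a_i$ and $K$, their first time derivatives, and the fields $N$, $\beta$ and $\rho$ agree with those of $\tilde g$. These and their spatial derivatives are the only quantities in the $3+1$ form of Einstein's equations. They also determine the connection. Hence (\ref{EE}) holds at $t_1$ and the triad at $x=0$ is Fermi-propagated there. As $t_1$ was arbitrary, $g$ is an irrotational solution in its radial chart, with state $z$.

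The last assertion follows from Theorem 3 and the existence and uniqueness of the development. $\square$

\subsection{MINIMALITY}

The six functions detect every departure from FRW geometry. Suppose that $\sigma^\top=0$ on a slice. The constant tensor $P=-\frac23\Theta_0\delta$ solves Step 5, so uniqueness gives $\sigma=0$, and hence $S=E$. If also $E^\top=0$, the slice has constant curvature, again by uniqueness. Thus \emph{the data near the observer are FRW data if and only if $E^\top=\sigma^\top=0$, or equivalently $S^\top=\sigma^\top=0$.}

No component of $z$ can be discarded, since all can be chosen freely. Nor can a different choice of variables do with fewer functions. By Lemma 2, the Taylor terms of degree $m\ge1$ of $\bar S$, taken modulo those with zero tangential part, are invariants of the solution with its observer. They fill a space of dimension
\[
5\binom{m+2}{2}-(m^2-1)=\tfrac32(m+1)(m+4).
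\]
The same holds for $\bar\sigma$. By Theorem 3 all values occur, so up to degree $k$ there are $k^3+O(k^2)$ independent invariants.

Suppose that $q$ functions of three variables and finitely many constants parametrize the solutions. Suppose also that the invariants up to degree $k$ are $C^1$ functions of the constants and of the Taylor coefficients of these functions up to degree $k+k_0$, with $k_0$ fixed. There are only $qk^3/6+O(k^2)$ such coefficients. A $C^1$ map cannot cover a space of higher dimension, so $q\ge6$.

The six functions correspond to three degrees of freedom: one of sound and two of gravitational radiation.

\section{CONCLUSION}

The closure of the electric Weyl tensor and the shear, found in \cite{N1} for linear scalar modes, is an exact property of irrotational barotropic fluids in General Relativity. It holds at any distance from FRW geometry, once the background is replaced by the density and expansion of one observer. Three components of $S$ and three of $\sigma$ form an unconstrained minimal set, whose equations are locally equivalent to Einstein's.

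These results have limits. They concern the domain of the radial chart, and Theorems 3 and 4 are local. Those two theorems use the combination (\ref{S}), which decouples the problem for $h$ from that for $K$; we do not claim them with $E$ in place of $S$. For rotating flows we have proved completeness and an implicit closure, but have not found free data. For viscous flows we have not claimed a converse, since viscosity can generate vorticity. An exact version of the Hamiltonian treatment of \cite{N1} in these variables is left open.

\appendix
\section{APPENDIX --- QUASI-MAXWELLIAN EQUATIONS}

The following exact equations hold for a barotropic perfect fluid. They are taken from Section 2.2 of \cite{EvE}, with $A=-D\ln f$ used in (\ref{A5}). The propagation equations are
\begin{align}
\dot\rho&=-\Theta(\rho+p),\label{A1}\\
\dot\Theta&=\dv A+A_aA_a-\tfrac13\Theta^2-|\sigma|^2+2\omega_a\omega_a-\tfrac12(\rho+3p),\label{A2}\\
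\dot\sigma_{ab}&=D_{\langle a}A_{b\rangle}+A_{\langle a}A_{b\rangle}-\tfrac23\Theta\sigma_{ab}
-\sigma_{c\langle a}\sigma_{b\rangle c}-\omega_{\langle a}\omega_{b\rangle}-E_{ab},\label{A3}\\
\dot E_{ab}&=(\curl H)_{ab}+\epsilon_{cd\langle a}\bigl(2A_cH_{b\rangle d}+\omega_cE_{b\rangle d}\bigr)\nonumber\\
&\qquad-\Theta E_{ab}+3\sigma_{c\langle a}E_{b\rangle c}-\tfrac12(\rho+p)\sigma_{ab},\label{A4}\\
\dot\omega&=\bigl(p'-\tfrac23\bigr)\Theta\omega+\sigma\omega .\label{A5}
\end{align}
The constraints that we use are
\begin{align}
(\rho+p)A&=-Dp,\label{A6}\\
H_{ab}&=(\curl\sigma)_{ab}-D_{\langle a}\omega_{b\rangle}-2A_{\langle a}\omega_{b\rangle},\label{A7}\\
\tfrac23D\Theta&=\dv\sigma+\curl\omega+2A\times\omega,\label{A8}\\
\tfrac13D\rho&=\dv E-3H\omega-[\sigma,H].\label{A9}
\end{align}

For an irrotational flow with anisotropic pressure $\pi$ and no heat flux, the changes are as follows. In (\ref{curv}) and (\ref{A9}), $E$ is replaced by $E+\frac12\pi$. The right hand side of (\ref{A1}) gains $-\sigma_{ab}\pi_{ab}$, that of (\ref{A3}) gains $\frac12\pi$, and that of (\ref{A6}) gains $-\dv\pi-\pi A$. The right hand side of (\ref{A4}) gains $-\frac12\dot\pi-\frac16\Theta\pi-\frac12\sigma_{c\langle a}\pi_{b\rangle c}$.

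\section{APPENDIX --- A SINGULAR HYPERBOLIC SYSTEM}

Let $M$ be a closed Riemannian manifold carrying a Euclidean vector bundle with a metric connection $\nabla$. For an $r$-dependent section $U$ consider
\begin{equation}
r\partial_rU+B^j(r,y,U)\nabla_jU=F(r,y,U),\qquad y\in M .
\label{fuchs}
\end{equation}
The $B^j$ are symmetric, and $B^j$ and $F$ are smooth up to $r=0$ for $U$ in an open set.

\begin{lemma}
Let $U_*$ be smooth on $[0,r_0]\times M$, take values in that open set and satisfy (\ref{fuchs}) up to a flat error. Then on some $[0,r_1]\times M$ there is a smooth solution $U$ with $U-U_*$ flat. Two smooth solutions with flat difference coincide on every $[0,r]\times M$ on which both are defined.
\end{lemma}

\noindent\emph{Proof.} Put $s=\ln r$ and $V=U-U_*$. The equation becomes
\[
\partial_sV+B^j(r,y,U_*+V)\nabla_jV=C(r,y,V)\,V+\mathcal E,
\]
with $C$ smooth. In the Sobolev norms of $M$ the error obeys $\|\mathcal E(s)\|_k\le c_{k,m}e^{ms}$ for all $k$ and $m$.

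Choose $\varepsilon>0$ so that $U_*+V$ stays in a compact subset of the open set when $|V|\le\varepsilon$. We use the standard theory of quasilinear symmetric hyperbolic systems \cite{Tay}. Smooth data have a smooth solution, which continues as long as $\|V\|_{C^1}\le\varepsilon$. Under that bound, and for every $k>1+\frac12\dim M$, the Moser estimates give
\[
\frac{d}{ds}\|V\|_k\le c_k\|V\|_k+\|\mathcal E\|_k .
\]
The constant $c_k$ does not depend on $s$, because the coefficients are smooth up to $r=0$.

Let $V_l$ be the solution that vanishes at $s=-l$. For $m>c_k$, and as long as the $C^1$ bound holds,
\begin{equation}
\|V_l(s)\|_k\le\int_{-l}^se^{c_k(s-s')}c_{k,m}e^{ms'}ds'\le\frac{c_{k,m}}{m-c_k}\,e^{ms}.
\label{est}
\end{equation}
Fix one such pair $(k,m)$. By the Sobolev inequality there is an $s_1$, independent of $l$, for which (\ref{est}) forces $\|V_l\|_{C^1}\le\varepsilon/2$ when $s\le s_1$. So $V_l$ exists on $[-l,s_1]$, and (\ref{est}) holds there for all large $k$ and all $m>c_k$.

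The equation gives similar bounds for the $s$-derivatives. By the Arzel\`a-Ascoli theorem a subsequence converges to a smooth solution on $(-\infty,s_1]$. All its derivatives decay faster than any power of $r$, so it is flat.

For uniqueness, let $V$ now be the difference of two smooth solutions. The $L^2$ energy estimate gives
\[
\|V(s)\|_0\le e^{c(s-s')}\|V(s')\|_0\qquad(s'<s),
\]
with $c$ independent of $s'$. If $V$ is flat, the right hand side tends to zero as $s'\to-\infty$. $\square$

\end{document}
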